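\documentclass[prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\BD}{{\rm BD}}

\begin{document}

\title{Exact corrections to $n_s$ and $n_t$ from high scale physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inflationary fluctuations may be initialised when their physical momentum equals a cut-off $\Lambda$, rather than in the infinite past. The resulting corrections to the scalar index $n_s$ and the tensor tilt $n_t$ have so far been obtained for constant slow-roll parameters or at low orders in slow roll. We derive both indices exactly in linear theory, for arbitrary mixed states, any $\Lambda$ and a general inflationary background. For the $\alpha$-vacuum we extract the oscillatory correction to all orders in slow roll, with a controlled error of order $H/\Lambda$. Its amplitude is set by the slow-roll parameter $\epsilon$ at cut-off crossing, so the consistency relation involves the tensor-to-scalar ratio at two widely separated scales. We also determine the sign of $n_t$, which the leading order leaves undecided. The tensor spectrum is never blue if $\epsilon\geq0$ is non-decreasing. If $\epsilon$ decreases, however slowly, the spectrum turns blue once in every oscillation, although the null energy condition holds.
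\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{Starobinsky,Guth,Linde} explains the homogeneity and flatness of the universe and traces its structure back to quantum fluctuations \cite{MFB}. The predicted scalar spectrum agrees with observations of the cosmic microwave background \cite{Planck}, and a measurement of the tensor spectrum would test the single-field relation $r=-8n_t$.

These predictions depend on the initial state. The usual choice is the Bunch-Davies (BD) vacuum \cite{BD}, which is fixed in the infinite past. That limit is unavailable if inflation had a beginning, or if the effective theory ends at a physical momentum $\Lambda$ \cite{MB01}. Danielsson \cite{Danielsson} proposed to place each mode in its instantaneous vacuum when $k=a\Lambda$. In de Sitter space this gives an $\alpha$-vacuum \cite{Mottola,Allen}, and the spectra acquire a modulation of relative size $H/\Lambda$.

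The consequences have been studied at length. Hui and Kinney \cite{HuiKinney} showed that short distance physics can violate the consistency relation. The modulation was computed for power-law inflation and for constant slow-roll parameters in \cite{EGKS,BergstromDanielsson,MB03}. Broy \cite{Broy} derived the corrections to $n_s$ and $n_t$, found oscillations of the form $2\epsilon\cos(2\Lambda/H)$, and concluded that they do not change the sign of $n_t$. Wood-Saanaoui, Ramos and Berera \cite{WRB} recently included all powers of $H/\Lambda$ at first order in slow roll and considered the runnings. Bianchi and Gamonal \cite{BianchiGamonal} went to second order in slow roll for prescribed Bogolubov coefficients. For the BD state itself, the slow-roll expansion and the nonlocal dependence on the background are much further developed \cite{StewartLyth,BTW,Giare}.

Two difficulties remain when there is a cut-off. First, a mode spends $\ln(\Lambda/H)$ e-folds between cut-off crossing and horizon crossing, and $\epsilon$ can change by a sizeable fraction in that time. Second, the leading order result $n_t=-2\epsilon[1+\cos(2\Lambda/H)]$ vanishes once per period, so its sign is decided by the terms that were dropped.

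In this paper, we solve the problem without expanding in slow roll or in $H/\Lambda$. Writing $n$ for either $n_s-1$ or $n_t$, we find
\begin{equation}\label{intro1}
n=2(1-\bar\nu_i)+2(\bar\nu_i-\rho_i)\cos2\varphi_i+4\int\sin^2\varphi\,d\bar\nu+\frac{d\ln F}{d\ln k}\,.
\end{equation}
The subscript $i$ denotes cut-off crossing, and the integral runs from late times back to that moment. The phase $\varphi$ obeys a first order equation, and $\bar\nu$ is a positively weighted time average of a background quantity, which for tensors is $1/(1-\epsilon)$. The factor $\rho$ is $1$ for tensors and $1+\frac12\,d\ln\epsilon/dN$ for scalars. The state enters only through $F$.

For the $\alpha$-vacuum, $F=1$. The correction to the BD indices is then
\begin{equation}\label{intro2}
\delta n_{s,t}=2\rho_i\left(a_iH_i|\tau_i|-1\right)\cos2\varphi_i+\cO(\mu H_i/\Lambda)
\end{equation}
to all orders in slow roll, where $\mu$ measures the time variation of the slow-roll parameters. Moreover, if $\epsilon\geq0$ does not decrease with time, then for every $k$ and $\Lambda$
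\begin{equation}\label{intro3}
n_t\leq-\frac{4\epsilon_i}{1-\epsilon_i}\sin^2\varphi_i\leq0\,.
\end{equation}
If $\epsilon$ decreases instead, $n_t$ is strictly positive whenever $\sin\varphi_i=0$.

Section \ref{theory} sets up the mode equation and the initial states. In section \ref{pheno} we derive \eqref{intro1}, apply it to mixed states and to $\alpha$-vacua, and obtain the sign of $n_t$ and the new consistency relations. We conclude in section \ref{discussion}. The error estimates and the effect of a finite end of inflation are treated in two appendices.

\section{Theory}\label{theory}

We first fix our notation and assumptions, and then rewrite the mode equation in a form suited to differentiation with respect to $k$. The reduced Planck mass is set to one.

\subsection{Fluctuations in time dependent backgrounds}

Consider canonical single-field inflation in a flat FRW universe. Primes denote derivatives with respect to conformal time $\tau$, and
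\begin{equation}
N=\ln a\,,\qquad\epsilon=-\frac{d\ln H}{dN}\,,\qquad\epsilon_2=\frac{d\ln\epsilon}{dN}\,.
\end{equation}
The curvature perturbation and each suitably normalised tensor polarisation have the action \cite{MFB}
\begin{equation}
\frac12\int d\tau\,d^3x\;z^2\left[u'^2-(\nabla u)^2\right],\qquad z_s=a\sqrt{2\epsilon}\,,\quad z_t=a\,.
\end{equation}
We treat both sectors together and define
\begin{equation}
\cH=\frac{z'}{z}\,,\qquad y=\frac{k}{\cH}\,,\qquad\nu=\frac{\cH^2}{\cH'}\,,\qquad\rho=\frac{\cH}{aH}\,.
\end{equation}
Explicitly,
\begin{equation}
\rho_t=1\,,\quad\nu_t=\frac1{1-\epsilon}\,,\qquad\rho_s=1+\frac{\epsilon_2}2\,,\quad\nu_s=\frac{\rho_s}{1-\epsilon+d\ln\rho_s/dN}\,.
\end{equation}

As usual, the spectra are defined by the frozen values at $\tau\to0^-$, with the inflationary background continued to that limit.\footnote{Appendix \ref{finite} shows what changes if they are read off at a finite time.} Our assumption is that, from the initial time onwards, $\cH$ is positive and diverges as $\tau\to0^-$, and that $\nu$ is continuous with
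\begin{equation}\label{assumption}
0<\nu_-\leq\nu\leq\nu_+<\infty\,.
\end{equation}
No parameter needs to be small or slowly varying. For tensors, any continuous history with $0\leq\epsilon\leq\epsilon_{\max}<1$ qualifies. Since $dy=-k\,d\tau/\nu$, the variable $y$ decreases monotonically to zero and
\begin{equation}\label{ktau}
k|\tau|=\int_0^y\nu\,d\tilde y\,.
\end{equation}

With $v=u'/k$, the instantaneous annihilation operators are \cite{Polarski,Danielsson}
\begin{equation}\label{oscillator}
\hat a_{\bf k}(\tau)=z\sqrt{k/2}\,\left(\hat u_{\bf k}+i\hat v_{\bf k}\right).
\end{equation}

\subsection{Equation of motion beyond de Sitter space}

The equation of motion reads $u'=kv$, $v'=-ku-2\cH v$. We only need the final value of $u$, so we introduce the adjoint system
\begin{equation}\label{adjoint}
C'=kS\,,\qquad S'=-kC+2\cH S\,,\qquad(C,S)\to(1,0)\quad\text{as}\quad\tau\to0\,.
\end{equation}
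It is equivalent to
\begin{equation}\label{volterra}
C(\tau)=1-k\int_\tau^0S\,d\tilde\tau\,,\qquad S(\tau)=k\int_\tau^0\frac{z^2(\tau)}{z^2(\tilde\tau)}\,C\,d\tilde\tau\,.
\end{equation}
Because $z$ increases, the iteration series is dominated by that of $e^{k|\tau|}$. The solution therefore exists and is analytic in $k$, and $S$, $C-1$ and their $k$ derivatives are $\cO(|\tau|)$ at late times.

The combination $Cu+Sv$ is conserved and $u^2+v^2$ does not grow for real solutions. Hence $u(0)=Cu+Sv$ at any time. Following Pr\"ufer \cite{Prufer}, we write $C+iS=Re^{i\varphi}$ with $R>0$ and $\varphi(0)=0$. Using \eqref{oscillator},
\begin{equation}\label{frozen}
\hat u_{\bf k}(0)=\frac{R}{z\sqrt{2k}}\left(e^{-i\varphi}\,\hat a_{\bf k}(\tau)+e^{i\varphi}\,\hat a^\dagger_{-\bf k}(\tau)\right).
\end{equation}
A mode which is in its instantaneous vacuum at time $\tau$ thus ends up with the dimensionless spectrum
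\begin{equation}
W(k,\tau)=\frac{k^2R^2}{4\pi^2z^2}\,.
\end{equation}
From \eqref{adjoint} we obtain
\begin{equation}\label{prufertau}
\varphi'=-k+\cH\sin2\varphi\,,\qquad(\ln R)'=2\cH\sin^2\varphi\,,\qquad(\ln W)'=-2\cH\cos2\varphi\,.
\end{equation}
At fixed $k$, with $y$ as the time variable, these become
\begin{equation}\label{prufery}
\frac{d\varphi}{dy}=\nu\left(1-\frac{\sin2\varphi}{y}\right),\qquad\frac{d\ln W}{dy}=\frac{2\nu\cos2\varphi}{y}\,.
\end{equation}

Equations \eqref{prufery} give $d[W(y-\sin2\varphi)]/dy=W$, whatever the function $\nu$. The bracket vanishes at $y=0$, so
\begin{equation}\label{Q}
Q(y)\equiv\int_0^yW\,d\tilde y=W\,(y-\sin2\varphi)\,.
\end{equation}
In particular $y-\sin2\varphi>0$, and $\varphi$ increases strictly with $y$. The central quantity in what follows is the average of $\nu$ over the future of the mode, with the positive weight $W$,
\begin{equation}\label{nubar}
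\bar\nu(y)=\frac1{Q}\int_0^y\nu\,W\,d\tilde y\,,\qquad\frac{d\bar\nu}{dy}=\frac{\nu-\bar\nu}{y-\sin2\varphi}\,.
\end{equation}
It lies between the extreme values of $\nu$. If $\nu$ is monotonic, then $\bar\nu$ is monotonic in the same direction.

For constant $\nu$, the system \eqref{adjoint} is solved by Bessel functions,
\begin{equation}\label{bessel}
C+iS=\Gamma(\nu+\tfrac12)\left(\frac2{\nu y}\right)^{\nu-1/2}\left[J_{\nu-1/2}(\nu y)+iJ_{\nu+1/2}(\nu y)\right].
\end{equation}
Their large argument behaviour gives $\varphi=k|\tau|-\pi\nu/2+\cO(1/y)$ modulo $2\pi$.

\subsection{The Bunch-Davies vacuum}

Suppose that \eqref{assumption} holds for all $\tau<0$. The BD spectrum is then the limit of $W$ as $\tau\to-\infty$. To control this limit we use the running mean
\begin{equation}\label{Wbar}
\overline W=\frac Qy=W\left(1-\frac{\sin2\varphi}y\right),\qquad\frac{d\ln\overline W}{dy}=\frac{\sin2\varphi}{y\,(y-\sin2\varphi)}\,.
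\end{equation}
The last expression is integrable at large $y$. Hence $W$ and $\overline W$ converge to the same positive limit $W_\BD(k)$. We need the infinite past only when comparing with this reference spectrum.

\subsection{$\alpha$-vacua and general states at the cut-off}

Let $\tau_i(k)$ be the time at which $k=a\Lambda$. Then
\begin{equation}\label{surface}
y_i=\frac{\Lambda}{\rho_iH_i}\,,\qquad\cH_i\,\frac{d\tau_i}{d\ln k}=\rho_i\,.
\end{equation}
A homogeneous and isotropic state, which may be mixed and non-Gaussian, enters the spectrum through the moments
\begin{equation}
\langle\hat a^\dagger_{\bf k}\hat a_{{\bf k}'}\rangle=\cN_k\,\delta^{(3)}({\bf k}-{\bf k}')\,,\qquad\langle\hat a_{\bf k}\hat a_{{\bf k}'}\rangle=\cM_k\,\delta^{(3)}({\bf k}+{\bf k}')
\end{equation}
at $\tau_i$. Positivity requires $|\cM_k|^2\leq\cN_k(\cN_k+1)$. We take the moments to be differentiable in $k$, and for tensors we average them over polarisations.

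Danielsson's prescription is $\cN_k=\cM_k=0$. As in \cite{Broy,WRB}, we call it the $\alpha$-vacuum also away from de Sitter space. Other prescriptions \cite{NPC,BGV} correspond to other values of the moments.

\section{Phenomenology}\label{pheno}

We now compute the spectra and their scale dependence, and then specialise the result to the different states.

\subsection{Two-point functions and spectra}

Evaluating \eqref{frozen} at $\tau_i$ gives
\begin{equation}\label{spectra}
\Delta_s^2=W_s(k,\tau_i)\,F_s\,,\qquad\Delta_t^2=8\,W_t(k,\tau_i)\,F_t\,,
\end{equation}
where in each sector
\begin{equation}\label{F}
F=1+2\cN_k+2\,{\rm Re}\left(\cM_ke^{-2i\varphi_i}\right)>0\,.
\end{equation}
The indices are $n=d\ln\Delta^2/d\ln k$, with $n=n_s-1$ or $n=n_t$.

\subsection{Scale dependence}

We first differentiate at fixed $\tau$. By \eqref{prufertau}, the function $\xi=\partial\varphi/\partial\ln k$ obeys $\xi'=-k+2\cH\xi\cos2\varphi$, that is $(W\xi)'=-kW$. It vanishes at $\tau=0$. Together with \eqref{Q} and \eqref{nubar}, this gives
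\begin{equation}\label{xi}
\xi=\frac1W\int_0^y\nu\,W\,d\tilde y=\bar\nu\,(y-\sin2\varphi)\,.
\end{equation}
Since $\varphi'=-\cH(y-\sin2\varphi)$, we have $\cH\xi=-\bar\nu\varphi'$. Differentiating the equation for $\ln R$ with respect to $\ln k$ and integrating over time then yields
\begin{equation}\label{partial}
\frac{\partial\ln W}{\partial\ln k}=2-4\int_\tau^0\cH\,\xi\sin2\varphi\,d\tilde\tau=2-4\int_0^y\bar\nu\,d(\sin^2\varphi)\,.
\end{equation}
An integration by parts turns this into
\begin{equation}\label{G}
\frac{\partial\ln W}{\partial\ln k}=G+2\bar\nu\cos2\varphi\,,\qquad G(y)\equiv2(1-\bar\nu)+4\int_0^y\sin^2\varphi\,d\bar\nu\,.
\end{equation}
The integral converges at $y=0$ because $\varphi=\cO(y)$ and, by \eqref{comparable} below, $d\bar\nu/dy=\cO(1/y)$.

It remains to include the $k$ dependence of $\tau_i$. By \eqref{prufertau} and \eqref{surface}, this adds $-2\rho_i\cos2\varphi_i$ to the derivative of $\ln W$ and $-\rho_i(y_i-\sin2\varphi_i)$ to that of $\varphi$. We arrive at our main result,
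\begin{align}
n&=2(1-\bar\nu_i)+2(\bar\nu_i-\rho_i)\cos2\varphi_i+4\int_0^{y_i}\sin^2\varphi\,d\bar\nu+\frac{d\ln F}{d\ln k}\,,\label{main}\\
\frac{d\varphi_i}{d\ln k}&=(\bar\nu_i-\rho_i)(y_i-\sin2\varphi_i)\,.\label{frequency}
\end{align}
Both equations are exact under \eqref{assumption}, for any $\Lambda>0$. They involve the background only from $\tau_i$ onwards, so they apply to inflation with a finite past. If the state is specified at a fixed time, for instance at the end of a pre-inflationary era, the same derivation gives \eqref{main} and \eqref{frequency} with $\rho_i$ replaced by zero.

\subsection{Corrections from mixed states}

The whole dependence on the state lies in the last term of \eqref{main},
\begin{equation}\label{mixed}
\frac{d\ln F}{d\ln k}=\frac2F\left[\frac{d\cN_k}{d\ln k}+{\rm Re}\left(e^{-2i\varphi_i}\frac{d\cM_k}{d\ln k}\right)+2\,\frac{d\varphi_i}{d\ln k}\,{\rm Im}\left(\cM_ke^{-2i\varphi_i}\right)\right].
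\end{equation}
For $\cM_k=0$ this is $d\ln(1+2\cN_k)/d\ln k$, so a constant occupation number leaves the indices unchanged. The same holds for the phase averaged factor $1+2|B_k|^2$ used in \cite{Broy}. The term proportional to $\epsilon|B_k|^2$ found there cancels once this factor is also kept in the denominator of the logarithmic derivative.

If the high scale physics prepares every mode in the same way, the moments do not depend on $k$. For $A>|B|$, the maximum of $|B\sin x|/(A+B\cos x)$ is $|B|/\sqrt{A^2-B^2}$. Hence
\begin{equation}\label{mixedbound}
\left|\frac{d\ln F}{d\ln k}\right|\leq\frac{4|\cM|}{\sqrt{(1+2\cN)^2-4|\cM|^2}}\left|\frac{d\varphi_i}{d\ln k}\right|\leq4\sqrt{\cN(\cN+1)}\,\left|\frac{d\varphi_i}{d\ln k}\right|.
\end{equation}
The first bound is attained in every period, and the second is an equality for pure Gaussian states. At given occupation number, squeezed vacua thus produce the largest shift of the indices.

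\subsection{Corrections from $\alpha$-vacua}\label{alpha}

We now set $F=1$ and compare with the BD indices. For this subsection, let \eqref{assumption} hold for all $\tau<0$, and let
\begin{equation}\label{mu}
\left|\frac{d\nu}{d\ln y}\right|\leq\mu\leq1\,.
\end{equation}
In slow-roll models $\mu$ is of second order, and for power-law inflation it vanishes. Appendix \ref{estimates} shows that, for $y\geq2$,
\begin{align}
\int_y^\infty\cos2\varphi\,d\bar\nu&=\cO(\mu/y)\,,\label{estA}\\
\overline W/W_\BD&=1+\cO(1/y^2)\,,\label{estB}\\
\bar\nu&=\cH|\tau|+\cO(\mu/y)\,,\label{estC}\\
\varphi&=k|\tau|-\tfrac\pi2\nu_*+\cO(\mu+1/y)\quad\text{modulo }2\pi\,.\label{estD}
\end{align}
A star denotes horizon crossing, $y=1$. The implied constants depend only on $\nu_\pm$. In particular, they contain no powers or logarithms of $\Lambda/H$.

From \eqref{Wbar}, \eqref{xi} and \eqref{G} we find
\begin{equation}
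\frac{\partial\ln\overline W}{\partial\ln k}=G+\frac{\sin2\varphi}{y-\sin2\varphi}\,,\qquad dG=-2\cos2\varphi\,d\bar\nu\,.
\end{equation}
By \eqref{estA}, this derivative converges as $\tau\to-\infty$, locally uniformly in $k$. Therefore $n_\BD=G(\infty)$, and subtracting it from \eqref{main} gives the exact correction
\begin{equation}\label{deltaexact}
\delta n\equiv n-n_\BD=2(\bar\nu_i-\rho_i)\cos2\varphi_i+2\int_{y_i}^\infty\cos2\varphi\,d\bar\nu\,.
\end{equation}

To express this through the background, define
\begin{equation}\label{E}
E(N)\equiv aH|\tau|-1=aH\int_N^\infty\frac{\epsilon\,d\tilde N}{\tilde a\tilde H}=\epsilon\,(1+\epsilon+\epsilon_2+\ldots)\,.
\end{equation}
The integral form follows from $|\tau|=\int_N^\infty d\tilde N/(\tilde a\tilde H)$ and $1/(aH)=\int_N^\infty(1-\epsilon)\,d\tilde N/(\tilde a\tilde H)$. Since $\cH|\tau|-\rho=\rho E$, the estimates \eqref{estA} and \eqref{estC} give
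\begin{equation}\label{deltan}
\delta n=2\rho_iE_i\cos2\varphi_i+\cO(\mu/y_i)\,,
\end{equation}
which is \eqref{intro2}. Eliminating the phase with \eqref{estD} yields a fully explicit template,
\begin{equation}\label{template}
\delta n=2\rho_iE_i\left[\cos\left(2k|\tau_i|-\pi\nu_*\right)+\cO(\mu+1/y_i)\right]+\cO(\mu/y_i)\,.
\end{equation}
The shift $\pi(\nu_*-1)$ is the slow-roll phase whose expansion was computed in \cite{BianchiGamonal}.

The known results are special cases. For power-law inflation, \eqref{deltaexact} is exactly $2\epsilon\cos2\varphi_i/(1-\epsilon)$, with $\varphi_i$ given by \eqref{bessel}. Using the de Sitter phase $\tan\varphi=1/y-\cot y$ at first order in $\epsilon$ reproduces Eq.~(33) of \cite{WRB}. For $\Lambda\gg H$ this becomes $-2\epsilon\cos(2\Lambda/H)$, the tensor correction of \cite{Broy}.\footnote{The scalar correction in the arXiv version of \cite{Broy} has the opposite sign. Our sign agrees with \cite{WRB}.}

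That the phase involves $H$ at cut-off crossing was already noted in \cite{EGKS,MB03}. Once $\epsilon$ varies, \eqref{deltan} shows that the amplitude is also fixed at that time, $\ln(\Lambda/H_*)$ e-folds before horizon exit. As an example, take the Starobinsky model, where $\epsilon\simeq3/(4N_e^2)$ with $N_e$ the number of remaining e-folds. For $N_e=55$ at horizon exit and $\Lambda/H_*=10^5$, one has $\epsilon_i/\epsilon_*\simeq(55/66.5)^2\simeq0.7$. The amplitude is thus about $30\%$ below the value inferred at horizon crossing.

\subsection{The sign of the tensor tilt}\label{sign}

We return to the general assumption \eqref{assumption}. For tensors in the $\alpha$-vacuum, \eqref{main} takes the form
\begin{equation}\label{nt}
n_t=-4(\bar\nu_i-1)\sin^2\varphi_i+4\int_0^{y_i}\sin^2\varphi\,d\bar\nu\,.
\end{equation}
Assume the null energy condition $\epsilon\geq0$, so that $\bar\nu\geq1$ and the first term is never positive. The second term depends on the behaviour of $\epsilon$ after $\tau_i$.

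Suppose first that $\epsilon$ is non-decreasing in time. Then $\nu$ is non-increasing in $y$, and \eqref{nubar} gives $\bar\nu\geq\nu$ and $d\bar\nu\leq0$. Hence
\begin{equation}\label{red}
n_t\leq-\frac{4\epsilon_i}{1-\epsilon_i}\sin^2\varphi_i\leq0\,.
\end{equation}
This holds for every $k$ and $\Lambda$, however abruptly $\epsilon$ rises. The first inequality is strict unless $\epsilon$ is constant, because $\varphi$ is strictly monotonic and $\sin\varphi$ has only isolated zeros. Power-law inflation saturates it, and its tilt touches zero once per period.

Suppose next that $\epsilon$ is non-increasing and not constant. Then $d\bar\nu\geq0$, with strict inequality on an interval, and so
\begin{equation}\label{blue}
n_t>0\qquad\text{whenever}\quad\sin\varphi_i=0\,.
\end{equation}
By \eqref{frequency}, $\varphi_i$ increases strictly with $k$, so this happens once in every oscillation. The conclusion of \cite{Broy} that the sign of $n_t$ is preserved is therefore correct for non-decreasing $\epsilon$ and fails for decreasing $\epsilon$. A blue tilt can occur in the BD vacuum if $\epsilon$ falls rapidly \cite{Gong}, whereas \eqref{blue} needs no minimal rate of decrease.

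For a non-monotonic history, let $V$ be the total amount by which $1/(1-\epsilon)$ decreases after $\tau_i$. We split $\nu$ into a part which rises with $y$ from $0$ to $V$ and a non-increasing remainder. Averaging both parts with the same weight $W$ preserves their monotonicity, and \eqref{nt} gives
\begin{equation}
n_t\leq4V\,.
\end{equation}

We can also say which states share the property $n_t\leq0$. Let the moments be independent of $k$. If $\cM=0$, then $F$ is constant and \eqref{red} is unchanged. If $\cM\neq0$, power-law inflation with $\epsilon>0$ gives
\begin{equation}
n_t=\frac{\epsilon}{1-\epsilon}\left[-4\sin^2\varphi_i+(y_i-\sin2\varphi_i)\,\frac{\partial\ln F}{\partial\varphi_i}\right].
\end{equation}
Both $y_i$ and $\varphi_i$ grow without bound with $k$, and $\partial\ln F/\partial\varphi_i$ reaches the same positive value in every period. Thus $n_t$ is unbounded above. A $k$-independent state therefore has $n_t\leq0$ on all backgrounds with non-decreasing $\epsilon\geq0$ if and only if $\cM=0$.

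The argument leading to \eqref{red} also bounds the scalar index. If $\nu_s$ is non-decreasing in time, \eqref{main} gives for the $\alpha$-vacuum
\begin{equation}
n_s-1\leq-\epsilon_{2,i}\cos^2\varphi_i-\left[4(\nu_{s,i}-1)-\epsilon_{2,i}\right]\sin^2\varphi_i\,.
\end{equation}

\subsection{Correction to the consistency relation}

Consider the $\alpha$-vacuum under the assumptions of section \ref{alpha}. Equations \eqref{Wbar} and \eqref{estB} give $W/W_\BD=1+\sin2\varphi/y+\cO(1/y^2)$. The tensor-to-scalar ratio is therefore
\begin{equation}
r=r_\BD\left[1+\frac{H_i}\Lambda\left(\sin2\varphi_{t,i}-\rho_{s,i}\sin2\varphi_{s,i}\right)+\cO\!\left(y_{t,i}^{-2}+y_{s,i}^{-2}\right)\right].
\end{equation}
We combine this with \eqref{template} and the standard lowest order results $r_\BD\simeq16\epsilon_*$ and $n_{t,\BD}\simeq-2\epsilon_*$ \cite{StewartLyth}. The outcome is
\begin{equation}\label{consistency}
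n_t(k)\simeq-\frac18\Big[r(k)+r(k_\Lambda)\cos(2k|\tau_i|)\Big]\,,\qquad k_\Lambda=\frac{H_i}\Lambda\,k\,.
\end{equation}
Here $k_\Lambda=a_iH_i$ is the mode which leaves the horizon when $k$ crosses the cut-off. The omitted terms are of second order in slow roll, or of first order times $H/\Lambda$, with coefficients that stay bounded as $\Lambda/H$ grows.

The single-scale relation $n_t=-r[1+\cos(2\Lambda/H)]/8$ implied by the tensor result of \cite{Broy} is recovered for constant $\epsilon$. In general, the maxima of $n_t$ lie at $[r(k_\Lambda)-r(k)]/8$, in agreement with the exact statements of section \ref{sign}.

There is also a relation which holds to all orders in slow roll. The amplitudes of the two oscillations in \eqref{deltan} are $A_t=2E_i$ and $A_s=2\rho_{s,i}E_i$. Differentiating \eqref{E} gives $dE/dN=E-\epsilon(1+E)$, and $dN_i=d\ln k$. Hence
\begin{equation}\label{allorders}
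\epsilon_i=\frac{A_t-dA_t/d\ln k}{2+A_t}\,,\qquad
\frac{A_s}{A_t}=1+\frac12\,\frac{d}{d\ln k}\ln\frac{A_t-dA_t/d\ln k}{2+A_t}\,.
\end{equation}
The second equation contains neither $\Lambda$ nor the inflaton potential. The cut-off follows from the frequency, since
\begin{equation}
\frac{d(2k|\tau_i|)}{d\ln k}=A_t\,\frac\Lambda{H_i}\,.
\end{equation}
This extends the estimate of the period in \cite{BergstromDanielsson} to all orders in slow roll.

\section{Discussion}\label{discussion}

We have derived exact expressions for $n_s$ and $n_t$ when an arbitrary homogeneous and isotropic state is imposed at a physical cut-off. Equation \eqref{main} replaces the first order corrections of \cite{Broy,WRB}, and \eqref{deltan} gives its form for the $\alpha$-vacuum with an error that vanishes as $H/\Lambda\to0$. For monotonic $\epsilon$, the sign of the maxima of $n_t$ records whether $\epsilon$ grows or falls. The oscillation amplitudes measure $\epsilon$ at cut-off crossing, and so probe an epoch $\ln(\Lambda/H)$ e-folds earlier than the smooth part of the spectrum does.

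The modulation of the spectra themselves remains of order $H/\Lambda$. The oscillations of the indices are therefore observable only if their period can be resolved, and a fit over many periods returns the BD values up to small corrections.

Our results hold in linear theory on a prescribed background. They do not address back-reaction \cite{Tanaka} or loop corrections in non-BD states. In the scalar sector, \eqref{assumption} excludes phases such as ultra-slow roll, in which $z'/z$ is not positive and increasing. The tensor results apply to such phases as well.

\appendix

\section{From the cut-off to the horizon}\label{estimates}

We prove \eqref{estA}--\eqref{estD}. All constants depend only on $\nu_\pm$.

\emph{Elementary bounds.} With $c=1+2\nu_+$, condition \eqref{assumption} alone implies
\begin{equation}\label{comparable}
y/c\leq y-\sin2\varphi\leq c\,y\,.
\end{equation}
For the lower bound, \eqref{prufery} gives $W(\tilde y)\geq W(y)(\tilde y/y)^{2\nu_+}$ for $\tilde y\leq y$, which we insert into \eqref{Q}. For the upper bound, note that $\sin2\varphi\geq0$ and $d\varphi/dy\leq\nu_+$ until $\varphi$ reaches $\pi/2$. A negative $\sin2\varphi$ thus requires $y>\pi/(2\nu_+)$, and then $y+1\leq cy$.

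Now assume \eqref{mu}. Since $|\nu(\tilde y)-\nu(y)|\leq\mu\ln(y/\tilde y)$ and $Q/y\leq cW$,
\begin{equation}\label{nudiff}
|\nu-\bar\nu|\leq\frac\mu Q\int_0^y\ln\frac y{\tilde y}\,W\,d\tilde y=\frac\mu Q\int_0^y\frac{Q}{\tilde y}\,d\tilde y\leq c\,\mu\,.
\end{equation}
In the same way, \eqref{ktau} gives $|\nu-\cH|\tau||\leq\mu$.

\emph{Oscillatory integrals.} Let $p=1$ or $2$, and let $f$ satisfy $|f|\leq Ay^{-p}$ and $|df/dy|\leq Ay^{-p-1}$ for $y\geq2$. Then
\begin{equation}\label{osc}
\int_y^\infty f\,e^{2i\varphi}\,d\tilde y=\cO(Ay^{-p})\,.
\end{equation}
To see this, insert $1=\nu^{-1}d\varphi/dy+\sin2\varphi/y$ under the integral. The second term contributes $\cO(Ay^{-p})$ directly. The first equals $\int(f/2i\nu)\,d(e^{2i\varphi})$. It obeys the same bound after an integration by parts, because $d(f/\nu)/dy=\cO(Ay^{-p-1})$.

\emph{Proof of \eqref{estA} and \eqref{estB}.} By \eqref{nubar} and \eqref{nudiff}, $d\bar\nu/dy=(\nu-\bar\nu)/y+\cO(\mu/y^2)$. The function $f=(\nu-\bar\nu)/y$ satisfies the conditions above with $p=1$ and $A=\cO(\mu)$, which proves \eqref{estA}. Similarly, \eqref{Wbar} gives
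\begin{equation}
\ln\frac{W_\BD}{\overline W}=\int_y^\infty\frac{\sin2\varphi}{\tilde y^2}\,d\tilde y+\cO(y^{-2})\,,
\end{equation}
and \eqref{osc} with $p=2$ proves \eqref{estB}.

\emph{Proof of \eqref{estC}.} Define $K=Q/W_\BD-y$. By \eqref{estB}, $K=\cO(1/y)$ for $y\geq2$. By \eqref{comparable}, $d\ln Q/d\ln y\geq1/c$, so $K=\cO(y^{1/c})$ for $y\leq2$. Consequently
\begin{equation}\label{Kint}
\int_0^\infty\left(1+|\ln y|\right)|K|\,\frac{dy}y=\cO(1)\,.
\end{equation}
The definition of $\bar\nu$ and \eqref{ktau} give $\bar\nu\,(y+K)=k|\tau|+\int_0^y\nu\,dK$. We integrate by parts and use $k|\tau|=y\,\cH|\tau|$ to find
\begin{equation}
\bar\nu-\cH|\tau|=\frac1{y+K}\left[(\nu-\cH|\tau|)\,K-\int_0^yK\,d\nu\right].
\end{equation}
The bracket is $\cO(\mu)$ by \eqref{mu} and \eqref{Kint}. The prefactor equals $W_\BD/(y\overline W)=\cO(1/y)$. This proves \eqref{estC}.

\emph{Proof of \eqref{estD}.} Integrating \eqref{prufery} and applying \eqref{osc} to $f=\nu/y$ gives
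\begin{equation}
\varphi=k|\tau|-\theta+\cO(1/y)\,,\qquad\theta=\int_0^\infty\nu\sin2\varphi\,\frac{dy}y\,.
\end{equation}
To estimate $\theta$, we interpolate between a constant and the actual function $\nu(y)$. Let $\nu_\lambda=\nu_*+\lambda D$ with $D=\nu-\nu_*$ and $0\leq\lambda\leq1$, so that $|D|\leq\mu|\ln y|$. Each $\nu_\lambda$ satisfies \eqref{assumption} and \eqref{mu}, and all previous bounds hold uniformly in $\lambda$.

Written in the variable $y$, the equations \eqref{volterra} depend smoothly on $\lambda$, and $\partial_\lambda\varphi\to0$ as $y\to0$. Differentiating \eqref{prufery} gives $d(W\partial_\lambda\varphi)/dy=D\overline W$, and hence $\partial_\lambda\varphi=W^{-1}\int_0^yD\overline W\,d\tilde y$. Now consider
\begin{equation}
\Theta(y)=\int_0^y\nu_\lambda\,d\tilde y-\varphi+\frac{\cos2\varphi}{2y}\,,
\end{equation}
which tends to $\theta$ as $y\to\infty$. For $y\geq2$, we use \eqref{estB} and $\overline W/W_\BD=1+K/y$ to obtain
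\begin{align}
\partial_\lambda\Theta&=\int_0^yD\,d\tilde y-\left(1-\frac{\sin^22\varphi}{y^2}\right)\frac1{\overline W}\int_0^yD\,\overline W\,d\tilde y\notag\\
&=-\int_0^yD\,K\,\frac{d\tilde y}{\tilde y}+\cO\!\left(\mu\,\frac{\ln y}y\right).
\end{align}
By \eqref{Kint}, this is $\cO(\mu)$ uniformly in $y$ and $\lambda$. We integrate over $\lambda$ and let $y\to\infty$. At $\lambda=0$, \eqref{bessel} gives $\theta=\pi\nu_*/2$ modulo $2\pi$. Thus $\theta=\pi\nu_*/2+\cO(\mu)$ modulo $2\pi$, which proves \eqref{estD}.

\section{A finite end of inflation}\label{finite}

Suppose that the spectrum is read off at a time $\tau_f<0$, so that no continuation of the background is needed. We then impose $(C,S)=(1,0)$ at $\tau_f$. With $Q_f=y_fW_f$, equations \eqref{Q} and \eqref{xi} remain valid for
\begin{equation}
Q=Q_f+\int_{y_f}^yW\,d\tilde y\,,\qquad\bar\nu=\frac1Q\int_{y_f}^y\nu\,W\,d\tilde y\,.
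\end{equation}
The derivation of \eqref{main} and \eqref{frequency} goes through as before, with lower limit $y_f$.

We now check the sign of $n_t$ in the $\alpha$-vacuum, for $\epsilon\geq0$ non-decreasing up to $\tau_f$. Write $\bar\nu=\bar\nu_0-\nu_fQ_f/Q$. Then $\bar\nu_0$ is a weighted mean of $\nu$ in which the value $\nu_f$ carries the extra weight $Q_f$. It is at least one and non-increasing in $y$, so its contribution to $n_t=-4\int(\bar\nu-1)\,d(\sin^2\varphi)$ is non-positive, as in section \ref{sign}. This leaves
\begin{equation}\label{remainder}
n_t\leq4\nu_fQ_f\int_{y_f}^{y_i}\frac{d(\sin^2\varphi)}Q\,.
\end{equation}

Let $y_1=\pi/(12\nu_f)$ and assume $y_f\leq y_1$. For $y\leq y_1$ we have $0\leq\varphi\leq\nu_fy\leq\pi/12$, and therefore $d\ln W/d\ln y\geq\sqrt3$. It follows that
\begin{equation}
Q\geq\tfrac13\,Q_f\,(y/y_f)^{1+\sqrt3}\,,\qquad d(\sin^2\varphi)\leq2\nu_f^2\,y\,dy\,.
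\end{equation}
This range contributes at most $24\nu_f^3y_f^2/(\sqrt3-1)$ to \eqref{remainder}. Since $1/Q$ is positive and decreasing, the second mean value theorem bounds the contribution of $y>y_1$ by $4\nu_fQ_f/Q(y_1)\leq12\nu_f(y_f/y_1)^2$. Adding the two gives
\begin{equation}
n_t\leq\frac{210}{(1-\epsilon_f)^3}\left(\frac k{a_fH_f}\right)^2.
\end{equation}
The only possible blue contribution is thus the usual one from incomplete freezing. For observable modes $k/(a_fH_f)\sim e^{-50}$, and it is negligible.

\end{document}
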